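\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dvol}{\,d\mathrm{vol}}

\begin{document}

\title{Torsion as a nonequilibrium drive in\\ generally covariant diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polettini's generally covariant Langevin equation has an equilibrium steady state, and he asked whether torsion would destroy it. We answer this question for all energy-conserving affine connections on a closed manifold, with tensorial friction and temperature, at every friction strength $\gamma$. Equilibrium holds if and only if the trace of the torsion is exact and the symmetrized covariant derivative of the thermal metric vanishes. Otherwise the steady entropy production lies between $c\gamma/(1+\gamma)^2$ and $C/(1+\gamma)$. At strong friction it equals $\Sigma/\gamma+O(\gamma^{-3})$, where $\Sigma$ is an explicit sum of two squares, only one of which is visible in the Fokker--Planck equation. As the friction vanishes, if the free motion is transitive Anosov, the steady state converges to the product of the Sinai--Ruelle--Bowen measure and an explicit law for the speed. On surfaces, the entropy production then has a strictly positive limit exactly when the trace of the torsion is not exact.
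\end{abstract}

\section{Introduction}

When the noise acting on a Brownian particle depends on its position, geometry enters the equations of motion. Polettini \cite{pol} required covariance under changes of coordinates and invariance under local rotations of the noise, and arrived at geodesic motion with friction and noise. He showed that this dynamics has an equilibrium steady state, and that its overdamped limit is Brownian motion on the manifold. Curvature therefore produces no entropy. He speculated that torsion might, and left the matter open \cite[Secs.~3.4 and 5]{pol}. Torsion is still listed as a direction for future work in the recent geometric formulation of Yasuda et al.\ \cite{yasuda}.

\subsection{Scope and motivation}

A drift quadratic in the velocity is covariant whenever its coefficients transform as an affine connection. Adding a gauge-invariant tensor to the Levi-Civita connection respects both symmetries of Ref.~\cite{pol}. Such tensors occur in crystals with dislocations \cite{ks}, in nonholonomic mechanics \cite{cantrijn,hr} and in Gaussian thermostats \cite{pw}. We ask which members of this larger family reach equilibrium, and how much entropy the others produce.

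Out of equilibrium the steady state has no known closed form, and an overdamped expansion says nothing at moderate or weak friction. We therefore work with identities and estimates that hold at all frictions.

\subsection{Models and results}

On a closed manifold $M$ of dimension $n$ we consider
\be\label{eq:lan}
\dot x^a=v^a,\qquad
\dot v^a+\Omega^a_{bc}v^bv^c=-\gamma\Lambda^a_bv^b+\sqrt{2\gamma}\,e^a_i\zeta^i,
\qquad \sum_ie^a_ie^b_i=\Lambda^a_cg^{cb}.
\ee
The connection $\Omega$ preserves a \emph{mass metric} $k$ and has arbitrary torsion, whose trace is a one-form $\theta$. The friction tensor is $\gamma\Lambda$. The \emph{thermal metric} $g$ is the inverse covariance of the local Maxwellian; a scalar temperature $T(x)$ corresponds to $g=k/T$. We write $Q$ for one half of the symmetrized $\Omega$-covariant derivative of $g$. The equation of Ref.~\cite{pol} has $k=g$, $\Lambda=1$ and no torsion.

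Let $\sigma_\gamma$ be the steady entropy production. We prove the following.
\begin{enumerate}
\item The steady state is an equilibrium if and only if $\theta$ is exact and $Q=0$ (Theorem~\ref{th:eq}).
\item In every other case $c\gamma/(1+\gamma)^2\le\sigma_\gamma\le C/(1+\gamma)$ for all $\gamma>0$. Moreover $\sigma_\gamma=\Sigma/\gamma+O(\gamma^{-3})$, with $\Sigma$ explicit (Theorem~\ref{th:over}).
\item If the frictionless motion is a transitive Anosov flow, we determine the limits of the steady state and of $\sigma_\gamma$ as $\gamma\to0$ (Theorem~\ref{th:under}).
\end{enumerate}
The two obstructions to equilibrium are thus of different kinds. The entropy production due to a temperature gradient alone vanishes linearly with the coupling to the bath. That due to torsion can remain positive in the limit.

The closest earlier results are these. Kleinert and Shabanov \cite{ks} wrote the Langevin equation with torsion and found the torsion trace as a drift in the overdamped equation. For Chaplygin systems, Cantrijn et al.\ \cite{cantrijn} characterized the existence of an invariant volume, and Hochgerner and Ratiu \cite{hr} proved it equivalent to the reversibility of an associated first-order diffusion. Our first result is a counterpart with inertia and a nonuniform bath. Jagla, Bloch and Rojo \cite{jagla} recently discussed the apparent violation of the second law by a thermalized Chaplygin sleigh.

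At strong friction, Birrell et al.\ \cite{bhvw} proved convergence of trajectories on a manifold, for the Levi-Civita connection and finite times. Celani et al.\ \cite{celani} discovered that the overdamped equation misses part of the entropy production. Birrell \cite{birrell} established this anomaly for the entropy released to the environment, in flat space with scalar temperature, over finite times and with error $O(\gamma^{-a})$, $a<1$, in our scaling. Xie and Zhang \cite{xz} obtained convergence in flat space uniformly in time, for rough coefficients, with error at best $O(\gamma^{-1})$. That is the size of $\sigma_\gamma$ itself. Our second result covers the steady state with curvature, torsion and anisotropic temperature, has relative error $O(\gamma^{-2})$, and includes bounds at every friction.

At zero friction, Ruelle \cite{ruelle} defined entropy production as phase-space contraction in the Sinai--Ruelle--Bowen (SRB) state. Dairbekov and Paternain \cite{dp1,dp2} studied its positivity for thermostats, and Kurchan \cite{kurchan} discussed the zero-noise limit of its fluctuations. SRB measures of hyperbolic attractors are known to be zero-noise limits \cite{kifer,young,cy}, and Drouot \cite{drouot} treated velocity noise for Anosov geodesic flows at fixed speed. In Eq.~\eqref{eq:lan} the noise is degenerate, the flow need not preserve a volume, and the particle wanders through a continuum of energy shells, none of which attracts. We know of no earlier determination of the limit in this situation.

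\subsection{Plan and notation}

Sec.~\ref{sec:bm} gives the entropy balance and the equilibrium criterion. Secs.~\ref{sec:over} and \ref{sec:under} treat strong and weak friction, and Sec.~\ref{sec:comp} applies the results to the models compared in Ref.~\cite{pol}. The longer derivations are in the appendices.

The manifold is connected, compact and without boundary. All fields are smooth and there are no external forces. Indices are moved with $g$, and $|v|$, $\nabla$, $d\mathrm{vol}$ denote the norm, Levi-Civita connection and volume of $g$. Round brackets on indices denote symmetrization. Positive constants $c,C$ may depend on the fields and on the observable at hand, but never on $\gamma$. A \emph{polynomial} is a smooth function on $TM$ that is polynomial in $v$.

\section{Brownian motion}\label{sec:bm}

\subsection{Langevin equation with torsion}

Let $\widetilde\nabla_bY^a=\partial_bY^a+\Omega^a_{bc}Y^c$, and define
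\be
S^a_{bc}=\Omega^a_{bc}-\Omega^a_{cb},\qquad \theta_c=S^a_{ac},\qquad
Q_{abc}=\tfrac12\widetilde\nabla_{(a}g_{bc)} .
\ee
We assume throughout that $\Lambda^{ab}$ is symmetric and positive definite, and that for some Riemannian metric $k$
\be\label{eq:hyp}
\widetilde\nabla k=0,\qquad k(\Lambda v,v)>0\quad\text{for }v\neq0 .
\ee
In words, free motion conserves the kinetic energy and friction lowers it. The second condition is automatic if either the temperature or the friction is scalar.

The first condition covers every quadratic drift that conserves $k(v,v)$. Indeed, such a drift differs from the geodesic drift of $k$ by a tensor $K_{abc}=K_{acb}$ with $K_{(abc)}=0$, where the first index is lowered with $k$. Replacing $K_{abc}$ by $\frac23(K_{abc}-K_{cba})$ leaves the drift unchanged and makes the connection compatible with $k$.

The $\zeta^i$ are independent standard white noises. We allow more than $n$ of them, so that the fields $e_i$ exist globally. The law of the process depends on the $e_i$ only through $\Lambda^{ab}$, so the theory is gauge invariant.

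A useful example is \emph{vectorial torsion}. For $k=g$ and a vector field $E$, take the Christoffel symbols $\Gamma$ of $g$ and set
\be\label{eq:vec}
\Omega^a_{bc}=\Gamma^a_{bc}+\delta^a_bE_c-g_{bc}E^a,\qquad\text{so that}\quad \theta_a=(n-1)E_a .
\ee
The covariant acceleration of free motion is $|v|^2E-g(E,v)v$. At unit speed this is the Gaussian thermostat with field $E$ \cite{pw}.

\subsection{Kramers equation and its steady state}

The generator of Eq.~\eqref{eq:lan} is $L=X+\gamma B$, where
\be
X=v^a\frac{\partial}{\partial x^a}-\Omega^a_{bc}v^bv^c\frac{\partial}{\partial v^a},\qquad
B=\Lambda^{ab}\frac{\partial^2}{\partial v^a\partial v^b}-\Lambda^a_bv^b\frac{\partial}{\partial v^a}.
\ee
Appendix~\ref{app:ss} shows that there is a unique steady state, with a smooth density $P_\gamma(x,v)$. Its averages $\av{\cdot}$ satisfy, for every polynomial $p$,
\be\label{eq:mom}
\av{|p|}\le C,\qquad \av{Lp}=0 .
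\ee

As a reference measure we take the local Maxwellian
\be
d\mu=(2\pi)^{-n/2}\det g\;e^{-|v|^2/2}\,dx\,dv ,
\ee
and we write $P_\gamma\,dx\,dv=f\,d\mu$. The bath operator is symmetric: $\int\psi B\chi\,d\mu=-\int\Lambda(\partial_v\psi,\partial_v\chi)\,d\mu$ for test functions $\psi,\chi$.

Compatibility with $k$ gives $\Omega^a_{ba}=\frac12\partial_b\log\det k$. The coordinate divergence of $X$ is therefore
\be\label{eq:div}
-(\Omega^a_{ab}+\Omega^a_{ba})v^b=-\theta(v)-X\log\det k .
\ee
It follows that $\int X\psi\,d\mu=\int s\psi\,d\mu$, with
\be\label{eq:s1}
s=\theta(v)+X\Big(\log\frac{\det k}{\det g}+\frac{|v|^2}2\Big),
\ee
and the steady Kramers equation reads
\be\label{eq:kramers}
L^\dagger f:=-Xf+sf+\gamma Bf=0 .
\ee
Since $X|v|^2/2=Q_{abc}v^av^bv^c$, the function $s$ is a sum of Hermite polynomials of degrees one and three:
\be\label{eq:s2}
s=\tau(v)+\cQ,\qquad \cQ=Q_{abc}\big(v^av^bv^c-3v^ag^{bc}\big),
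\ee
\be
\tau_a=\theta_a+\partial_a\log\frac{\det k}{\det g}+3g^{bc}Q_{abc}.
\ee

\subsection{Entropy production and equilibrium}

The generator of the time-reversed steady process is $-X+\gamma B+2\gamma\Lambda(\partial_v\log f,\partial_v\,\cdot\,)$. Reversing velocities turns $L$ into $-X+\gamma B$. Detailed balance, or \emph{equilibrium}, thus means $\partial_vf=0$. Its violation is measured by the usual entropy production \cite{cg},
\be
\sigma_\gamma=\gamma\int\frac{\Lambda(\partial_vf,\partial_vf)}{f}\,d\mu ,
\ee
where the integrand is set to zero wherever $f=0$. In Appendix~\ref{app:ent} we prove the balance $\sigma_\gamma=\av s$. Inserting Eq.~\eqref{eq:s1} and using $\av{Xp}=-\gamma\av{Bp}$, we get
\be\label{eq:bal}
\sigma_\gamma=\av s=\av{\theta(v)}+\gamma\av{g(\Lambda v,v)-\mathrm{tr}\,\Lambda}.
\ee
The last term is the Clausius term: for scalar temperature, it is the heat flux divided by $T$. The torsion term is the contraction of phase-space volume by a force that does no work, a form of entropy pumping \cite{kq}.

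We shall also use an inequality of the type introduced in Ref.~\cite{ds}. Integrating by parts in $v$ and applying Cauchy--Schwarz gives, for any polynomial $p$,
\be\label{eq:cs}
\av{Bp}^2\le\av{\Lambda(\partial_vp,\partial_vp)}\;\sigma_\gamma/\gamma .
\ee

\begin{theorem}\label{th:eq}
For any $\gamma>0$, the steady state is an equilibrium if and only if $Q=0$ and $\theta=d\phi$ for some function $\phi$ on $M$. In that case
\be\label{eq:gibbs}
P_\gamma\propto\det k\;\exp\big(\phi-|v|^2/2\big).
\ee
\end{theorem}

\begin{proof}
If $f=\rho(x)$, Eqs.~\eqref{eq:kramers} and \eqref{eq:s2} give $(\rho\tau-d\rho)(v)+\rho\cQ=0$. Hermite polynomials of different degrees are independent, so $d\rho=\rho\tau$ and $\rho Q=0$. Along any curve the first equation is a linear differential equation for $\rho$, which therefore vanishes nowhere. Hence $Q=0$ and $\theta=d\log(\rho\det g/\det k)$. This also gives Eq.~\eqref{eq:gibbs}.

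Conversely, if $Q=0$ and $\theta=d\phi$, then $s=L[\phi+\log(\det k/\det g)]$. Thus $\sigma_\gamma=\av s=0$, and $\partial_vf=0$.
\end{proof}

\section{Overdamped dynamics}\label{sec:over}

\subsection{Fokker--Planck equation}

Let $\Pi$ be the Maxwellian average over $v$ at fixed $x$. At each point choose a $g$-orthonormal frame that diagonalizes $\Lambda$, with eigenvalues $\lambda_a$. The Hermite polynomial with multi-index $(m_a)$ is an eigenfunction of $-B$ with eigenvalue $\sum_am_a\lambda_a$. So $B$ is a smooth invertible endomorphism of the vector bundle of polynomials of bounded degree and zero average. We can therefore define, on polynomials,
\be
R=(-B)^{-1}(1-\Pi),\qquad \cN=XR,
\ee
and, on functions of $x$, the operator $\cA=\Pi\cN X$. The operator $R$ preserves parity in $v$, while $X$ and $\cN$ reverse it.

For a function $\rho(x)$ and a polynomial $p$, the definition of $s$ gives
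\be\label{eq:parts}
\int\rho\,\Pi Xp\dvol=\int p\,(s\rho-X\rho)\,d\mu .
\ee
Take $p=RXh=v_aD^{ab}\partial_bh$, where $D=\Lambda^{-1}$. We obtain $\cA h=(\nabla_a+\tau_a)(D^{ab}\partial_bh)$, which is the generator of the Fokker--Planck equation
\be\label{eq:fp}
\dot\rho=\nabla_a\big[D^{ab}(\partial_b\rho-\tau_b\rho)\big].
\ee
This equation describes the position on the time scale $\gamma$, uniformly in time. Precisely, fix an initial law with all velocity moments finite and $\mathbb E[v_0|x_0]=0$. Then for smooth $h$ and $\gamma\ge1$,
\be\label{eq:unif}
\sup_{t\ge0}\big|\mathbb E\,h(x_{\gamma t})-\mathbb E\,(e^{t\cA}h)(x_0)\big|\le C\gamma^{-2}.
\ee
The proof is in Appendix~\ref{app:over}.

Since $\cA$ is elliptic, Eq.~\eqref{eq:fp} has a unique normalized steady solution $\rho_*$, which is smooth and positive. By the Fredholm alternative, $\cA h=\varphi$ has a smooth solution whenever $\varphi$ is smooth and $\int\varphi\rho_*\dvol=0$. We call $A=\tau-d\log\rho_*$ the steady affinity.

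\subsection{Entropy production at strong and arbitrary friction}

With components taken in the eigenframe of $\Lambda$, define
\be\label{eq:Sigma}
\Sigma=\int\Big(\sum_a\frac{A_a^2}{\lambda_a}+6\sum_{a,b,c}\frac{Q_{abc}^2}{\lambda_a+\lambda_b+\lambda_c}\Big)\rho_*\dvol .
\ee
The first term is the entropy production of Eq.~\eqref{eq:fp}. The second is the covariant form of the entropic anomaly. Now $A=0$ exactly when $\tau$ is exact. By Theorem~\ref{th:eq}, $\Sigma$ therefore vanishes exactly at equilibrium.

\begin{theorem}\label{th:over}
For all $\gamma>0$,
\be\label{eq:asym}
|\sigma_\gamma-\Sigma/\gamma|\le C\gamma^{-3}.
\ee
If $\Sigma>0$, then for all $\gamma>0$,
\be\label{eq:bounds}
\frac{c\,\gamma}{(1+\gamma)^2}\le\sigma_\gamma\le\frac{C}{1+\gamma}.
\ee
If $\theta$ is exact, the upper bound improves to $C\gamma/(1+\gamma)^2$.
\end{theorem}

\begin{proof}
Stationarity, $\av{LRp}=0$, is the exact identity
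\be\label{eq:iter}
\av p=\av{\Pi p}+\gamma^{-1}\av{\cN p}.
\ee
If $p$ is odd in $v$, then $\Pi p=\Pi\cN^2p=0$. Applying the identity three times gives
\be\label{eq:odd}
\av p=\gamma^{-1}\av{\Pi\cN p}+\gamma^{-3}\av{\cN^3p}.
\ee
For $p=Xh=Lh$, with $h$ a function of $x$, the left side vanishes. Hence $|\av{\cA h}|\le C\gamma^{-2}$ by Eq.~\eqref{eq:mom}. By the Fredholm alternative, every smooth $\varphi(x)$ then satisfies
\be\label{eq:marg}
\Big|\av\varphi-\int\varphi\rho_*\dvol\Big|\le C\gamma^{-2}.
\ee
Put $\hat s=s-X\log\rho_*=A(v)+\cQ$. This polynomial is odd, and $\av{\hat s}=\sigma_\gamma$. By Eq.~\eqref{eq:parts},
\be\label{eq:key}
\int\rho_*\,\Pi\cN\hat s\dvol=\int\rho_*\,\hat s\,R\hat s\,d\mu=\Sigma .
\ee
For the last step, note that $R$ divides $A_a$ by $\lambda_a$ and $Q_{abc}$ by $\lambda_a+\lambda_b+\lambda_c$. The two Hermite degrees are orthogonal, and Wick's theorem gives the factor $3!$. Eq.~\eqref{eq:asym} follows from Eq.~\eqref{eq:odd} with $p=\hat s$ and Eq.~\eqref{eq:marg} with $\varphi=\Pi\cN\hat s$.

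For the upper bounds, Eq.~\eqref{eq:mom} gives $\av s\le C$, and Eq.~\eqref{eq:iter} gives $\av s\le C/\gamma$. If $\theta$ is exact, then $\av{\theta(v)}=0$, and Eq.~\eqref{eq:bal} gives also $\sigma_\gamma\le C\gamma$.

For the lower bound, Eq.~\eqref{eq:key} allows us to solve $\cA h=\Sigma-\Pi\cN\hat s$. The polynomial $\psi=R(\hat s+Xh)$ does not depend on $\gamma$, and $\Pi X\psi=\Sigma$ at every point of $M$. Thus $X\psi=\Sigma-BRX\psi$, and $\av{L\psi}=0$ becomes
\be
\Sigma=\av{B(RX\psi-\gamma\psi)}.
\ee
Eqs.~\eqref{eq:cs} and \eqref{eq:mom} now yield $\Sigma^2\le C(1+\gamma)^2\sigma_\gamma/\gamma$.
\end{proof}

The lower bound in Eq.~\eqref{eq:bounds} has the right order at every $\gamma$ when $\theta$ is exact. We now show that with torsion the upper bound can have the right order at every $\gamma$.

\section{Underdamped dynamics}\label{sec:under}

\subsection{An explicit case}

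Take $n\ge2$, $k=g$, $\Lambda=1$, and the connection \eqref{eq:vec} with $E\ne0$ and $\nabla E=0$. Such a field exists on a flat torus, or on the product of a circle with any closed manifold. We claim that
\be\label{eq:explicit}
\frac{|\theta|^2}{\gamma+|\theta|/\sqrt{n-1}}\le\sigma_\gamma\le\min\Big\{\frac{|\theta|^2}{\gamma},\ \sqrt n\,|\theta|\Big\}.
\ee

Stationarity of $|v|^2$ gives $\av{|v|^2}=n$, so $\sigma_\gamma=\av{\theta(v)}\le\sqrt n\,|\theta|$. Eq.~\eqref{eq:cs} with $p=\theta(v)$ gives the other upper bound.

Let $v_\perp$ be the part of $v$ orthogonal to $E$, and let $w=\av{|v_\perp|^2}$. Since $Xg(E,v)=|E|^2|v_\perp|^2$, stationarity of $g(E,v)$ gives $w=(n-1)\gamma\sigma_\gamma/|\theta|^2$. Eq.~\eqref{eq:cs} with $p=|v_\perp|^2/2$ gives $n-1-w\le(w\sigma_\gamma/\gamma)^{1/2}$. Eliminating $w$ proves the lower bound.

As $\gamma\to0$, the two bounds tend to $\sqrt{n-1}\,|\theta|$ and $\sqrt n\,|\theta|$. Entropy is produced at a finite rate however weak the coupling to the bath.

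\subsection{Vanishing friction limit}

Write $r=k(v,v)^{1/2}$ and $u=v/r$. The flow $\Phi_t$ of $X$ preserves $Z=\{r=1\}$. It is \emph{Anosov} if $TZ$ splits invariantly into the flow direction, a uniformly contracted bundle $E^s$ and a uniformly expanded bundle $E^u$. It is \emph{transitive} if it has a dense orbit. By structural stability, both properties hold when $k$ has negative sectional curvature and the torsion is $C^1$-small.

A transitive Anosov flow has a unique SRB measure $m$, which gives the time averages along Lebesgue-almost every orbit \cite{br}. We write $m(h)=\int_Zh\,dm$. By Eq.~\eqref{eq:div}, the mean contraction rate of the Liouville volume of $k$ is
\be
\kappa=m\big(\theta(u)\big).
\ee
The bath enters through three positive functions on $Z$,
\be
\alpha_1=\Lambda^{ab}k_{ac}k_{bd}u^cu^d,\qquad \alpha_2=\Lambda^{ab}k_{ab},\qquad \alpha_3=k(\Lambda u,u).
\ee
They define an effective temperature $T_0=m(\alpha_1)/m(\alpha_3)$ and an effective dimension $\nu=m(\alpha_2)/m(\alpha_1)$. For $k=g$ and $\Lambda=1$, these are $T_0=1$ and $\nu=n$.

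\begin{theorem}\label{th:under}
Let $n\ge2$, and let $\Phi_t$ be transitive Anosov on $Z$. As $\gamma\to0$, the steady state converges weakly, and with all moments, to the probability measure proportional to
\be\label{eq:limit}
r^{\nu-1}e^{-r^2/2T_0}\,dr\;m(du).
\ee
Moreover,
\be\label{eq:anom}
\lim_{\gamma\to0}\sigma_\gamma=\sqrt{2T_0}\;\frac{\Gamma\big(\frac{\nu+1}2\big)}{\Gamma\big(\frac\nu2\big)}\;\kappa .
\ee
\end{theorem}

The proof is in Appendix~\ref{app:under}. Its mechanism is as follows. Over a time $\gamma^{-1/2}$, the speed is almost frozen and the noise is a small perturbation of the flow. The initial conditions whose time averages deviate from $m$ then fill a volume of order $\exp(-c\gamma^{-1/2})$. The steady density grows at most like a power of $1/\gamma$, so it cannot concentrate on them.

\begin{corollary}
Suppose that $\theta$ is not exact. Then $\lim_{\gamma\to0}\sigma_\gamma>0$, and hence $\sigma_\gamma\ge c/(1+\gamma)$ for all $\gamma$, in each of the following cases:
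\begin{itemize}
\item[(a)] $M$ is an oriented surface and $\Phi_t$ is Anosov;
\item[(b)] $k$ has negative sectional curvature and $S=\varepsilon S_0$, with $S_0$ fixed and $\varepsilon\neq0$ small enough.
\end{itemize}
\end{corollary}

\begin{proof}
One always has $\kappa\ge0$ \cite{ruelle}, so by Theorems~\ref{th:over} and \ref{th:under} it suffices to exclude $\kappa=0$.

(a) In two dimensions every torsion is vectorial, so $\Phi_t$ is a Gaussian thermostat for the metric $k$. An Anosov Gaussian thermostat on a closed surface is transitive, and it has $\kappa=0$ if and only if its field has a global potential \cite[Theorem~A]{dp1}.

(b) A transitive Anosov flow with $\kappa=0$ preserves a smooth volume; see the proof of Lemma~3.1 in Ref.~\cite{dp2}, which for this step uses nothing specific to thermostats. By Eq.~\eqref{eq:div}, $\theta$ would then integrate to zero along every periodic orbit. In negative curvature, a one-form that integrates to zero along all closed geodesics is exact \cite{dsh}. So the trace of $S_0$ has a nonzero integral along some closed geodesic. This hyperbolic orbit persists for small $\varepsilon$, and the integral stays nonzero. Hence $\kappa\neq0$.
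\end{proof}

\section{Comparison of models}\label{sec:comp}

We use the labels of Ref.~\cite{pol}, whose Table~1 leaves the steady states of (B), (C) and (F) undetermined. Flat models are placed on a torus, and for (F) we assume Eq.~\eqref{eq:hyp}. Theorem~\ref{th:eq} gives the following classification.

\begin{center}
\begin{tabular}{lll}
\hline
Model & Data & Equilibrium\\
\hline
(A) Generally covariant & $k=g$, $\Lambda=1$, $S=0$ & always\\
(B) Graham & $k=g$, $\Lambda=1$, $\Omega^a_{bc}=e^a_i\partial_be^i_c$ & iff $\theta$ is exact\\
(C) Varying temperature & $\Omega=0$, $\Lambda=1$ & iff $\partial_{(a}g_{bc)}=0$\\
(D), (G) Varying viscosity & $k=g$, $S=0$ & always\\
(F) Both varying & $\Omega=0$ & iff $\partial_{(a}g_{bc)}=0$\\
\hline
\end{tabular}
\end{center}

\subsection{Torsion at uniform temperature}

Model (B) requires a global orthonormal frame. Its torsion trace is, up to sign, the anholonomicity covector of Ref.~\cite{pol}, and $\theta(e_i)=-\nabla_ae^a_i$. So (B) reaches equilibrium exactly when the frame vectors preserve a common volume $e^\phi d\mathrm{vol}$.

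Whenever $k=g$ and $\Lambda=1$, the generator acts on functions of $|v|$ independently of the torsion. The steady speed is then exactly Maxwellian, equipartition holds, and the mean heat flux is zero. None of these properties is a test of equilibrium, since $\sigma_\gamma>0$ as soon as $\theta$ is not exact.

\subsection{State-dependent temperature}

For $g=k/T$ we have $Q_{abc}=-\frac12b_{(a}g_{bc)}$, with $b=d\log T$. The second term in the bracket of Eq.~\eqref{eq:Sigma} becomes
\be
\sum_ab_a^2\Big(\frac1{3\lambda_a}+\frac12\sum_c\frac1{\lambda_a+2\lambda_c}\Big).
\ee
This agrees with Birrell's flat-space expression \cite{birrell}. For $\Lambda=1$ it reduces to the value $(n+2)|b|^2/6$ of Celani et al.\ \cite{celani}.

Without torsion, $\tau=(n/2-1)\,b$. In two dimensions, (A) and (C) with scalar temperature therefore have the same Fokker--Planck equation. Yet (A) is at equilibrium, whereas for nonconstant $T$ the entropy production of (C) is of exact order $\gamma/(1+\gamma)^2$.

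An anisotropic temperature can be nonuniform at equilibrium, because without torsion $Q=0$ says only that $g$ is a Killing tensor of $k$. An example is the round sphere with $g(v,v)=k(v,v)+k(\xi,v)^2$, where $\xi$ generates a rotation.

\section{Conclusions}

Torsion is a nonequilibrium drive, as anticipated in Ref.~\cite{pol}. At uniform temperature it breaks detailed balance precisely when its trace is not exact, and the only other obstruction to equilibrium is the tensor $Q$. At strong friction the two produce entropy at the same order. At weak friction only torsion can sustain a finite rate. For Anosov motion, that rate is Ruelle's deterministic entropy production multiplied by the mean speed.

Two limitations remain. The constants in Eq.~\eqref{eq:bounds} involve the solution of an elliptic equation, and we have made them explicit only in the case of Eq.~\eqref{eq:explicit}. Also, when $\theta$ is not exact and the free motion mixes regular and chaotic regions, we do not know where between the two bounds $\sigma_\gamma$ lies as $\gamma\to0$.

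\appendix

\section{Steady state and moments}\label{app:ss}

Let $U=1+k(v,v)$. By Eq.~\eqref{eq:hyp}, $XU=0$ and $BU^j\le C_j-c_jU^j$ for every $j\ge1$. Hence
\be
LU^j\le\gamma\,(C_j-c_jU^j).
\ee
The usual Lyapunov argument \cite{rb} shows that the process does not explode, that $\mathbb E\,U^j(t)\le\mathbb E\,U^j(0)+C_j/c_j$, and that a steady state exists with $\av{U^j}\le C_j/c_j$. These bounds do not involve $\gamma$. It\^o's formula then gives $\av{L\psi}=0$ for every smooth $\psi$ that grows polynomially together with its first two derivatives.

The noise fields span the velocity directions, and their brackets with the drift supply the position directions. So H\"ormander's condition holds. Any two points of $TM$ can be joined, in any positive time, by the lift of a smooth curve in $M$, and a suitable control in place of $\zeta$ produces that curve. The process is therefore strong Feller and irreducible, and its steady state is unique and has a smooth density \cite{rb}.

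\section{Density bound and entropy balance}\label{app:ent}

We use the local bound of Pascucci and Polidoro \cite{pp}, in the form given in Ref.~\cite[Proposition~12]{gm}. Let $G\ge0$ be smooth in a neighbourhood of $\mathcal C=\{-1<t\le0,\ |y|<1,\ |w|<1\}$, and let it satisfy there
\[
\partial_tG+w\cdot\partial_yG\le\partial_w\cdot(\mathsf a\,\partial_wG)+\mathsf b\cdot\partial_wG .
\]
Then $G(0)\le C\|G\|_{L^1(\mathcal C)}$, where $C$ depends only on $n$, the ellipticity bounds of $\mathsf a$, and $\sup|\mathsf b|$.

Cover $M$ by finitely many compact sets, each contained in a chart. In a chart the steady density solves
\[
v\cdot\partial_xP_\gamma=\gamma\,\partial_v\cdot(\Lambda\,\partial_vP_\gamma)+W\cdot\partial_vP_\gamma+(\partial_v\cdot W)P_\gamma,
\qquad W^a=\Omega^a_{bc}v^bv^c+\gamma\Lambda^a_bv^b .
\]
Given $(x_0,v_0)$, set $\eta=c\gamma(1+\gamma)^{-2}(1+|v_0|)^{-4}$ and $\epsilon=\sqrt{\gamma\eta}$, and define
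\[
G(t,y,w)=P_\gamma(x_0+\eta tv_0+\eta\epsilon y,\ v_0+\epsilon w).
\]
For $c$ small, the argument stays in the chart and $\epsilon\le1$. We have
\[
\partial_tG+w\cdot\partial_yG=\partial_w\cdot(\Lambda\,\partial_wG)+(\eta/\epsilon)\,W\cdot\partial_wG+\eta\,(\partial_v\cdot W)\,G .
\]
Both $|W|$ and $|\partial_v\cdot W|$ are at most $C(1+\gamma)(1+|v_0|)^2$. The coefficients are thus bounded uniformly in $\gamma$, $x_0$ and $v_0$, and the local bound applies to $e^{-Ct}G$. Normalization of $P_\gamma$ gives $\|G\|_{L^1(\mathcal C)}\le(\eta\epsilon^2)^{-n}$. Therefore
\be\label{eq:dens}
P_\gamma(x,v)\le C\,\gamma^{-3n}(1+\gamma)^{4n}(1+|v|)^{8n}.
\ee
Together with the moment bounds and $f\log f\ge-1/e$, this shows that $f\log f\in L^1(\mu)$.

Now let $\Psi(f)=(f+\delta)\log(f+\delta)$, with $\delta>0$. Eq.~\eqref{eq:kramers} gives
\[
L^\dagger\Psi(f)=s\,\big[\delta\log(f+\delta)-f\big]+\gamma\,\frac{\Lambda(\partial_vf,\partial_vf)}{f+\delta}.
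\]
Let $\chi_j=\chi(U/j)$, where $\chi$ is a smooth nonincreasing cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Integrating against $\chi_j$ and letting $\delta\to0$, we get
\[
\int f\log f\;L\chi_j\,d\mu=\int\chi_j\Big[\gamma\,\frac{\Lambda(\partial_vf,\partial_vf)}f-sf\Big]d\mu .
\]
The functions $L\chi_j=\gamma B\chi_j$ are bounded uniformly in $j$ and tend to zero pointwise. Dominated and monotone convergence give $\sigma_\gamma=\av s<\infty$. The same cutoffs justify the integration by parts in Eq.~\eqref{eq:cs}.

\section{Overdamping limit}\label{app:over}

We prove Eq.~\eqref{eq:unif} by the method of perturbed test functions \cite{psv}. The process $(x_{\gamma t},v_{\gamma t})$ has generator $\gamma X+\gamma^2B$. Fix $t_1$, put $h_t=e^{(t_1-t)\cA}h$ and $q=Xh_t$, and define
\[
\psi_t=h_t+\gamma^{-1}Rq+\gamma^{-2}R\cN q+\gamma^{-3}R\,(\cN^2q+R\,\partial_tq).
\]
In $(\partial_t+\gamma X+\gamma^2B)\psi_t$, the coefficients of $\gamma$, $\gamma^0$ and $\gamma^{-1}$ are respectively
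\[
\Pi q,\qquad \partial_th_t+\cA h_t,\qquad \Pi(\cN^2q+R\,\partial_tq).
\]
The first and third vanish by parity, and the second by the definition of $h_t$.

The remaining terms are polynomials whose coefficients are linear in derivatives of $h_t$ of order at least one. On a closed manifold these derivatives are $O(e^{-c(t_1-t)})$. It\^o's formula and Appendix~\ref{app:ss} thus give $|\mathbb E\psi_{t_1}-\mathbb E\psi_0|\le C\gamma^{-2}$, uniformly in $t_1$.

It remains to bound $\gamma^{-1}\mathbb E\,Rq$ at the two ends. At each end $Rq$ has the form $g(v,Y(x))$. Its initial average is zero by hypothesis. At the final physical time $t_2=\gamma t_1$, consider $p_t=g(v,e^{-\gamma(t_2-t)\Lambda}Y)$. It satisfies
\[
(\partial_t+\gamma B)p_t=0,\qquad \mathbb E\,p_0=0,\qquad |Xp_t|\le Ce^{-c\gamma(t_2-t)}|v|^2 .
\]
Hence $|\mathbb E\,p_{t_2}|\le\int_0^{t_2}\mathbb E|Xp_t|\,dt\le C/\gamma$, which completes the proof.

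\section{Vanishing friction limit}\label{app:under}

We prove Theorem~\ref{th:under}. By Eq.~\eqref{eq:mom} the steady states are tight, and averages of polynomials pass to weak limits. Let $\av\cdot_0$ be any weak limit as $\gamma\to0$. It is invariant under $\Phi_t$, because $\av{X\psi}=-\gamma\av{B\psi}\to0$ for every test function $\psi$.

\subsection{No mass at zero speed}

For $r_\delta=(\delta+r^2)^{1/2}$ we have $Xr_\delta=0$ and
\[
Br_\delta=\big(\alpha_2-\alpha_1r^2/r_\delta^2-\alpha_3r^2\big)/r_\delta .
\]
In a $k$-orthonormal frame, $\alpha_2$ is the trace of the positive matrix $\Lambda^{ab}$, and $\alpha_1$ is at most its largest eigenvalue. As $n\ge2$, it follows that $\alpha_2-\alpha_1\ge c$. Then $\av{Br_\delta}=0$ implies $\av{1/r_\delta}\le C\av r\le C$. Letting $\delta\to0$ gives $\av{1/r}\le C$, so the limit has no mass at $r=0$.

\subsection{Volume of atypical initial conditions}

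Let $V=v^a\partial/\partial v^a$. The homogeneity $\Phi_t(\lambda z)=\lambda\Phi_{\lambda t}(z)$, where $\lambda$ scales the velocity, gives $d\Phi_tV=V+tX$. Along $Z$, the tangent bundle of $TM$ therefore splits invariantly as $E^u\oplus E'$, where $E'=E^s\oplus\mathbb RX\oplus\mathbb RV$ is expanded at most linearly in time.

Fix a Riemannian metric on $TM$. Choose $t_0$ so large that, for $F=\Phi_{t_0}$, the norm of $dF$ on $E'$ is at most a quarter of its least expansion on $E^u$. Let $J=\log|\det(dF|_{E^u})|$ and $d=\dim E^u$, and let $\cP$ denote topological pressure for $F|_Z$.

The next lemma is a version, for perturbed orbits, of the classical estimate of volumes by pressure \cite{br,youngld}.

\begin{lemma}
Let $H$ be continuous near $Z$, with $\cP(H-J)<0$. There are $\eta,a,C>0$ and an integer $\ell$ with the following property. Let $N$ be a multiple of $\ell$. Let $F_1,\dots,F_N$ be maps that are $\eta$-close to $F$ in $C^1$ on $\{\frac12\le r\le2\}$, and write $z_i=F_i(z_{i-1})$. Then the set of $z_0$ such that
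\be\label{eq:bad}
|r(z_i)-1|<\eta\quad(0\le i\le N),\qquad \sum_{i<N}H(z_i)\ge0
\ee
has volume at most $Ce^{-2aN}$.
\end{lemma}

\begin{proof}
Write $\cP(H-J)=-5a$.

\emph{Cones.} For $y\in Z$, let $K_y$ be the cone of vectors $\xi+\xi'\in E^u_y\oplus E'_y$ with $|\xi'|\le\beta|\xi|$. Choose $\beta$ so small that $dF$ has Jacobian at least $e^{J(y)-a/2}$ on every $d$-plane in $K_y$. The map $dF$ sends $K_y$ into the cone of aperture $\beta/4$ at $Fy$.

By compactness, there is $\epsilon>0$ with the following property. Let $y,y'\in Z$ with $\mathrm{dist}(Fy,y')<\epsilon$, and let $G$ be $\epsilon$-close to $F$ in $C^1$. Set $\hat G=\exp_{y'}^{-1}\circ\,G\circ\exp_y$ on the open ball of radius $\epsilon$. Then:
\begin{itemize}
\item[(i)] if two points of the ball differ by a nonzero vector in $K_y$, their images differ by a nonzero vector in $K_{y'}$;
\item[(ii)] $d\hat G$ maps $d$-planes in $K_y$ into $K_{y'}$, with Jacobian at least $e^{J(y)-a}$;
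\item[(iii)] $|H\circ\exp_y-H(y)|\le a$ on the ball.
\end{itemize}
Indeed, $d\hat G$ is uniformly close to $dF_y$, and so are its averages along segments.

\emph{Coding.} Choose $\epsilon'$ with $(2\,\mathrm{Lip}\,F+3)\epsilon'<\epsilon$. By the definition of pressure through spanning sets \cite{walters}, there are an integer $\ell$ and a finite set $\mathcal Y\subset Z$ with two properties. Every orbit segment of length $\ell$ in $Z$ stays within $\epsilon'$ of the orbit of some point of $\mathcal Y$, and
\be\label{eq:span}
\sum_{y\in\mathcal Y}\exp\sum_{i<\ell}(H-J)(F^iy)\le e^{-4a\ell}.
\ee
Take $\eta\le\epsilon'$ so small that every perturbed segment of length $\ell$ starting in $\{|r-1|<\eta\}$ stays within $\epsilon'$ of an orbit of $F$ in $Z$.

Cut an orbit satisfying Eq.~\eqref{eq:bad} into $N/\ell$ blocks. Each block stays within $2\epsilon'$ of the orbit of a point of $\mathcal Y$. Concatenating these orbits gives a \emph{code} $y_0,\dots,y_{N-1}$ in $Z$, and we put $y_N=Fy_{N-1}$. By the choice of $\epsilon'$ and by (iii),
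\[
\mathrm{dist}(z_i,y_i)<\epsilon,\qquad \mathrm{dist}(Fy_i,y_{i+1})<\epsilon,\qquad \sum_{i<N}H(y_i)\ge-aN .
\]

\emph{Volume for one code.} Fix such a code, and consider all $z_0$ with $\mathrm{dist}(z_i,y_i)<\epsilon$ for $i\le N$. In the chart at $y_0$, slice this set by planes parallel to $E^u_{y_0}$.

By (i), the composition of the $N$ maps is injective on each slice, and any two image points differ by a vector in $K_{y_N}$. The image is thus a $\beta$-Lipschitz graph over a bounded subset of $E^u_{y_N}$, and its $d$-dimensional measure is at most $C$. By (ii) and the area formula, the slice has measure at most $C\exp[aN-\sum_{i<N}J(y_i)]$. By Fubini's theorem and the bound on $\sum H(y_i)$, the whole set has volume at most
\[
C\exp\Big[2aN+\sum_{i<N}(H-J)(y_i)\Big].
\]
Summing over codes with Eq.~\eqref{eq:span} gives $Ce^{2aN}e^{-4aN}$.
\end{proof}

\subsection{Distribution of position and direction}

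We recall the following from Ref.~\cite{br}. For a transitive Anosov flow, minus the unstable expansion rate has zero pressure, and $m$ is its unique equilibrium state. The pressure is therefore differentiable at this potential, with derivative $m$. In terms of $F$, for smooth $h$ on $Z$ and $H=\int_0^{t_0}h\circ\Phi_t\,dt$, this says
\[
\cP(\lambda H-J)=\lambda\,t_0\,m(h)+o(\lambda)\qquad(\lambda\to0).
\]
Suppose $m(h)<0$. After multiplying $h$ by a small positive number, we have $\cP(H-J)<0$. Extend $h$ to $r>0$ as a function of $u$, and define $H$ there by the same integral. Take $\eta$ and $\ell$ from the lemma, and let $N$ be the multiple of $\ell$ nearest to $\gamma^{-1/2}$. Run the steady process, and let $z_i$ be its state at time $it_0$.

First, the speed is almost frozen. Since $Xr^2=0$, the drift of $r^2$ is of order $\gamma$ and its noise is of order $\sqrt\gamma$. Doob's inequality and Eq.~\eqref{eq:mom} give
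\be\label{eq:frozen}
\mathbb E\sup_{t\le Nt_0}|r_t^2-r_0^2|\le C\big(\gamma N+\sqrt{\gamma N}\big)\to0 .
\ee

Second, the noise is small. Write Eq.~\eqref{eq:lan} in Stratonovich form, and multiply its vector fields by a compactly supported cutoff equal to one on $\{\frac14\le r\le4\}$. The modified equation generates a smooth stochastic flow \cite{kunita}. Let $F_i$ be its map over the $i$th interval of length $t_0$. These maps are independent of $z_0$.

Embed $TM$ in a Euclidean space. The Burkholder and Gronwall inequalities, applied to the flow and its variational equations, bound the $p$th moment of each derivative of $F_i-F$ by $C\gamma^{p/2}$ on $\{\frac12\le r\le2\}$. Sobolev's inequality then gives $\mathbb E\|F_i-F\|^2_{C^1}\le C\gamma$ on that set. So all $N$ maps are $\eta$-close to $F$, except with probability at most $CN\gamma\to0$.

Now let $w\ge0$ be continuous and supported in $|r-1|<\eta/2$. Outside an event of vanishing probability, a trajectory that starts in the support of $w$ stays in $|r-1|<\eta$, where $z_i=F_i(z_{i-1})$. We condition on the noise, apply the lemma, and bound the density of $z_0$ by Eq.~\eqref{eq:dens}:
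\[
\mathrm{Prob}\Big(w(r_0)>0,\ \sum_{i<N}H(z_i)\ge0\Big)\le C\gamma^{-3n}e^{-2aN}+o(1)\to0 .
\]
The function $H$ is bounded and $w$ is uniformly continuous. Stationarity and Eq.~\eqref{eq:frozen} therefore give
\[
\av{wH}=\mathbb E\Big[w(r_0)\,\frac1N\sum_{i<N}H(z_i)\Big]+o(1)\le o(1).
\]
The limit measure is invariant and the flow conserves $r$, so $t_0\av{wh}_0=\av{wH}_0\le0$.

The same argument applies near any speed $r_*>0$. Indeed, replacing $k$ by $k/r_*^2$ does not change Eq.~\eqref{eq:lan}, and the flow on $\{r=r_*\}$ is a constant time change of the flow on $Z$, with the same SRB measure. By a partition of unity, $\av{wh}_0\le0$ for all continuous $w\ge0$ of compact support in $(0,\infty)$, whenever $m(h)<0$.

For arbitrary smooth $h$, apply this to $\pm(h-m(h))-\delta$ and let $\delta\to0$. We obtain
\[
\av{w(r)h(u)}_0=\av{w(r)}_0\;m(h).
\]
Since there is no mass at $r=0$, the limit is the product of $m$ with a law for the speed.

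\subsection{Distribution of the speed}

For $j\ge1$ we have $Xr^{2j}=0$ and
\[
Br^{2j}=2j\,r^{2j-2}\big[\alpha_2+2(j-1)\alpha_1-\alpha_3r^2\big].
\]
This polynomial has zero average for every $\gamma$, and hence in the limit. The product structure gives
\[
\av{r^{2j}}_0=T_0\,(\nu+2j-2)\,\av{r^{2j-2}}_0 .
\]
Thus $r^2/T_0$ has the moments of a chi-squared variable with $\nu$ degrees of freedom, and these moments determine its law. Every weak limit therefore equals Eq.~\eqref{eq:limit}, so the whole family converges.

Finally, the last term of Eq.~\eqref{eq:bal} is $O(\gamma)$, and the first tends to $\av r_0\,\kappa$. The mean of $r$ under Eq.~\eqref{eq:limit} is the prefactor in Eq.~\eqref{eq:anom}. \qed

\end{document}
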